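# The Petersen graph is the only connected bridgeless cubic graph with circular chromatic index above 7/2

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and the new theorem

Graphs are finite and loopless, and may have parallel edges. We write χ′c for the circular chromatic index and call a 5-cycle a *pentagon*. The following three graphs are the *obstructions*:

- H₃, a triangle with one edge doubled;
- H₅, the graph K₄ with one edge subdivided;
- P, the Petersen graph.

The best general upper bounds that I know of are these.

- Afshani et al. [1] proved that χ′c ≤ 11/3 for subcubic graphs containing neither H₃ nor H₅. Moreover, χ′c(H₃) = χ′c(H₅) = 4 and χ′c(P) = 11/3.
- Kaiser, Král' and Škrekovski [3] proved that χ′c ≤ 7/2 for bridgeless cubic graphs of girth at least 14, and that χ′c ≤ 3+ε for sufficiently large girth.
- Král', Máčajová, Mazák and Sereni [5] proved that χ′c ≤ 7/2 for cubic graphs having a 2-factor without cycles of length 3 or 5.

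Conjecture 1 of [5] says that every bridgeless cubic graph other than P has χ′c < 11/3, and perhaps χ′c ≤ 7/2. To my knowledge both forms have remained open, although I could not search the literature. We prove the stronger form, as part of a characterisation of all subcubic graphs with χ′c ≤ 7/2.

**Theorem 1.** *A graph of maximum degree at most 3 has χ′c ≤ 7/2 if and only if it contains none of H₃, H₅, P as a subgraph.*

**Corollary 2.**

1. *Every connected bridgeless cubic graph other than P has χ′c ≤ 7/2.*
2. *P is the only connected graph with 7/2 < χ′c < 4. In particular, no graph has circular chromatic index in (7/2, 11/3).*

Indeed, a copy of H₃ or H₅ in a cubic graph gives a bridge. Also, a copy of H₃ or H₅, or a vertex of degree at least 4, forces χ′c ≥ 4. The bound 7/2 is sharp, since the flower snark J₃ attains it [2].

The "only if" part of Theorem 1 follows from the values quoted above. The "if" part uses one external result, due to Kardoš, Máčajová and Zerafa.

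**Theorem KMZ [4].** *Let G be a bridgeless cubic graph, e an edge of G, and 𝒦 a family of vertex-disjoint odd cycles of G. Then some perfect matching contains e and at least one edge of each member of 𝒦.*

(The main theorem of [4] says that for every spanning subgraph S of minimum degree at least 1 there is a perfect matching M containing e such that G − (E(S) ∪ M) is bipartite. Take S to consist of the edges on no member of 𝒦.)

Two ideas come from [5]: colouring a perfect matching with two colours (Lemma 7), and treating the cycles of a 2-factor one at a time by pairing the matching edges at them. The new ingredients are the reductions of Section 3 and a way to colour pentagons of the 2-factor together with a neighbouring cycle. No computer check is used.

## 2. Colours and small configurations

Colours are elements of ℤ₇. Two colours are *close* if they differ by ±1 or ±2. A *colouring* gives close colours to adjacent edges. Multiplication by 2 turns a colouring into a (7,2)-edge-colouring, so it suffices to find colourings.

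A *triple* is a set {k−1, k, k+1}, and a *wide triple* is a set {k−2, k, k+2}. We use the following facts freely.

- Three colours are pairwise close exactly when they form a triple.
- Any two close colours lie in a triple.
- For any two colours, some colour is close to both.
- The maps c ↦ ±c+k preserve colourings.

We add *dangling edges* (edges with one end) so that every vertex meets exactly three edges. This does not affect colourability. Cuts, bridges and subgraphs always refer to ordinary edges.

**Lemma 3.** *Suppose that in some proper 3-edge-colouring, two (respectively three) specified dangling edges at distinct vertices have distinct colours. Then every assignment to these edges of two distinct colours (respectively of a triple or a wide triple, in any order) extends to a colouring.*

*Proof.* Name the three colours −1, 0, 1 in any order. A specified edge coloured 1 may be recoloured −2, and one coloured −1 may be recoloured 2. Now apply the maps c ↦ ±c+k. ∎

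Let P⁻ be P with a vertex deleted. It consists of a hexagon h₁…h₆ and vertices m₁, m₂, m₃, where mᵢ is joined by *spokes* to hᵢ and hᵢ₊₃. Each mᵢ has a dangling edge. Automorphisms permute the mᵢ arbitrarily.

**Lemma 4.**

(a) *The dangling edges of P⁻ can receive any colours α, α, β (possibly α = β), or any wide triple, in any order.*

(b) *If an edge f of an obstruction is cut into two dangling edges, these can receive any two distinct colours.*

*Proof.* (a) The following are colourings of P⁻.

| h₁h₂, …, h₆h₁ | spokes at h₁, …, h₆ | dangling edges at m₁; m₂; m₃ |
|---|---|---|
| 3,4,3,2,0,1 | 2,2,5,1,1,6 | 0 or 3; 0 or 3; 0 or 4 |
| 0,6,4,5,4,2 | 1,5,5,3,6,3 | 2; 0 or 4; 4 |

They give (0,0,0), (3,3,4), (2,4,4), (0,0,4) and (2,0,4). Up to symmetry these are all the cases.

(b) The graphs H₃ and H₅ are not 3-edge-colourable, but become so when any edge is deleted. Hence Lemma 3 applies to them.

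For P, let f = vw and apply (a) to P − v. Give the half of f at w colour 0, and the other two edges at v colours 0, 1. The half at v can then be 6 or 2. Alternatively, give the half at w colour 5 and the other two edges at v colours 0, 2. The half at v is then 1. So all nonzero differences occur, up to sign. ∎

Let Θ be the union of three internally disjoint paths xmy, xa₁a₂y and xb₁b₂y. (With its five dangling edges, this is the Petersen "negator" of snark theory.)

**Lemma 5.** *Suppose the dangling edges of Θ at a₁ and b₂ have the same colour, and those at m, a₂, b₁ form a triple. Then the colouring extends to Θ.*

*Proof.* We may assume the common colour is 0. Let A and B be the colours at a₂ and b₁. Up to order and negation, the close pair A, B is one of

(0,1), (2,1), (2,3), (3,4), (6,1), (2,0), (3,1), (2,4).

In each of these the first entry is close to 1 and the second is close to 2. So there is always a triple {0, γ, δ} with γ close to B and δ close to A.

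Colour xa₁ and b₁b₂ with γ, and a₁a₂ and yb₂ with δ. Colour xm with B and my with A. Give xb₁ a colour completing {γ, B} to a triple, and ya₂ a colour completing {δ, A} to a triple. ∎

## 3. Reductions

We deduce Theorem 1 from the following proposition, which is proved in Sections 4–6.

**Proposition 6.** *Let G be a connected bridgeless cubic graph with at most one dangling edge, of girth at least 5, and containing no Θ. Then G is colourable.*

Let G be an uncolourable subcubic graph containing no obstruction, with as few vertices as possible. Every smaller uncolourable graph then contains an obstruction. At most one edge leaves a copy of an obstruction, so a connected bridgeless graph containing an obstruction equals it.

The graph G is connected. It is bridgeless, since colourings of the two sides of a bridge can be shifted to agree on the bridge. It has at least four vertices, since every subcubic graph on at most three vertices other than H₃ has at most three ordinary edges.

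The *outgoing edges* of a vertex set X are the edges with exactly one end in X, including dangling ones. After deleting X, to *join* two outgoing edges is to replace them by a single edge having their remaining ends. An edge left with no ends is coloured arbitrarily.

**Step 1. Every 2-edge-cut has a single vertex on one side.**

Suppose both sides X and Y have at least two vertices. As G is bridgeless, the cut edges have distinct ends on each side. Deleting either side and joining the cut edges gives a smaller connected bridgeless graph. If both these graphs were colourable, a shift would give a colouring of G. So we may assume that the one on X is an obstruction. By Lemma 4(b), it suffices to colour the side Y so that the cut edges get distinct colours.

Replace X by one vertex incident with the two cut edges and a dangling edge. If the result is colourable, we are done. Otherwise it is H₃ or H₅, so Y induces a double edge or K₄ minus an edge. A double edge coloured 0, 1 allows the colours 6, 2 on the cut. The second graph arises from the first by expanding a vertex into a triangle, so it allows the same colours. This proves Step 1.

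Consequently G is simple, and no two vertices with dangling edges are adjacent.

**Step 2. G contains no triangle and no K₂,₃.**

Let X span a triangle or, if G is triangle-free, a K₂,₃. This subgraph is induced. By Lemma 3, any triple or wide triple on its outgoing edges extends to it. Contracting X to a vertex t therefore gives an uncolourable connected bridgeless graph, which must be an obstruction O. By Step 1, t has degree 3 in O. We get a contradiction if O − t can be colored with a wide triple on the edges to t.

If O = P, use Lemma 4(a).

If O = H₅, let z be its vertex of degree 2, let p, q be the neighbours of z, and let u, v be the other two vertices. By symmetry t = p or t = u.

- If t = p, colour the outgoing edges of the triangle uvq at u, v, q with 0, 2, 4, using Lemma 3. Colour zt with 5.
- If t = u, colour zp, pv, vq, qz with 3, 4, 6, 1, and tp, tv, tq with 2, 5, 0.

In both cases the edges to t carry the wide triple {5, 0, 2}.

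If O = H₃, then G is either H₅, which is excluded, or K₃,₃ with one edge subdivided. The latter is coloured by the matrix with rows (0,1,2), (6,0,1), (5,6,∗). Here the subdivided edge ∗ has colour 4 at its row vertex and 3 at its column vertex. This proves Step 2.

Deleting an edge from H₃ or H₅ leaves a double edge, a triangle or a K₂,₃. At most two edges leave a copy of P minus an edge. So Steps 1 and 2 give:

(∗) *If |X| ≥ 2, then G − X contains no obstruction with one edge deleted.*

We also use a standard property of the Petersen graph:

(∗∗) *Any two nonadjacent vertices of P are joined by three internally disjoint paths of lengths 2, 3, 3.*

**Step 3. G has girth at least 5.**

Let X span a 4-cycle v₁v₂v₃v₄ with outgoing edges e₁, …, e₄. Their outer ends yᵢ, where they exist, are distinct by Step 2. Delete X. Form G₁ by joining e₁ to e₂ and e₃ to e₄. Form G₂ by joining e₂ to e₃ and e₄ to e₁.

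A colouring of G₁ would extend to G: give v₂v₃ and v₄v₁ one colour close to the colours of both new edges, and complete the triples on v₁v₂ and v₃v₄. The same holds for G₂. So each Gᵢ contains an obstruction Oᵢ, which uses both new edges by (∗).

At most one edge of G leaves X ∪ V(Oᵢ), so this set is all of V(G). With K = G − X, we have

O₁ = K + y₁y₂ + y₃y₄ and O₂ = K + y₂y₃ + y₄y₁.

These have the same order, which is at least 4.

Suppose both are H₅. Then K is simple and triangle-free, with five vertices and five edges. So K is a pentagon, or a 4-cycle with a pendant edge. The yᵢ are four vertices of degree at most 2 in K, and in either case one of them is adjacent in K to two others. This gives parallel edges in O₁ or O₂, a contradiction.

Suppose both are P. Then y₁ and y₄ are nonadjacent in O₁. One of the three paths given by (∗∗) avoids both new edges. It yields a cycle of length at most 4 in O₂, a contradiction.

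**Step 4. G contains no P⁻.**

A copy of P⁻ is induced, by Step 3. Its three outgoing edges do not all end at one outside vertex, since G contains no P. Delete the copy and join two outgoing edges that have no common outer end. The result contains no obstruction by (∗), so it is colourable. Lemma 4(a) extends the colouring to G.

**Step 5. G contains no Θ.**

Let X span a copy of Θ. It is induced, by Step 3. Note that P is obtained from Θ by adding a path z₁z₂z₃, with z₁ adjacent to a₁ and b₂, z₂ adjacent to m, and z₃ adjacent to a₂ and b₁.

By Step 3, the only pairs in X that can have a common neighbour outside X are {a₁, b₂} and {a₂, b₁}. By Step 4 they do not both have one. By symmetry assume that {a₁, b₂} has none.

Delete X, join the outgoing edges at a₁ and b₂ into an edge f, and attach the other three outgoing edges to a new vertex t. The resulting graph G′ is loopless, and no end of f is adjacent to t. By Lemma 5, G′ is uncolourable, so it contains an obstruction O. By (∗), t lies in O.

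*Suppose O = H₃.* Then f is not in O, so the double edge joins t to a common neighbour z of a₂ and b₁. The third vertex of O is adjacent in G to z and m. This gives a P⁻ in G, a contradiction.

*Suppose O = H₅.* If t has degree 3 in O, then f is not in O. So, whatever the degree of t, deleting t and f from O leaves four vertices and at least four edges. This contradicts Step 3.

*Suppose O = P.* By Step 4, f lies in O, and hence G′ = P. The outer neighbours y′, y″ of a₂, b₁ are then distinct and nonadjacent in G′. So we may also perform the reduction with the two pairs interchanged. By the same argument the result G″ is P, and it has the edge y′y″. By (∗∗), G′ has a path of length at most 3 from y′ to y″ avoiding t and f. This gives a cycle of length at most 4 in G″, a contradiction.

**Conclusion.** If G has at most one dangling edge, Proposition 6 colours it. Otherwise take two copies of G and join corresponding dangling edges. The result is connected, cubic and bridgeless. Every cycle through a new edge has length at least 6, because vertices with dangling edges are nonadjacent in G. So the result has girth at least 5 and no Θ. Proposition 6 colours it, and hence colours G. Thus Proposition 6 implies Theorem 1.

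## 4. A 2-factor and its units

From now on G is as in Proposition 6. The girth condition and the absence of Θ give:

(†) *No path of length at most 3 joins two vertices of a pentagon C while having no edge and no inner vertex in C.*

It follows that two distinct pentagons that meet share exactly one edge and its two ends.

Let 𝒦 be a maximal family of vertex-disjoint pentagons. We claim that G has a 2-factor F none of whose cycles belongs to 𝒦.

If G has no dangling edge, this is immediate from Theorem KMZ. Otherwise, remove the dangling edge and suppress its end z, creating an edge f. Choose an edge e adjacent to f, lying on the member of 𝒦 through z if there is one. Apply Theorem KMZ to e and the members of 𝒦 avoiding z. The matching avoids f, so its complement gives the required 2-factor of G.

Let M be the set of edges outside F, including the dangling edge if there is one.

Let C be a pentagon of F. By maximality it meets some B ∈ 𝒦. Fix one such B and write

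C = u a₁ a₂ a₃ v, B = u b₁ b₂ b₃ v,

where uv is the common edge. Then ub₁ and vb₃ lie in M, so b₁b₂b₃ is a path on another cycle D of F. The cycle D is not a pentagon, since D ≠ B and D shares two edges with B.

We say that C is *attached* to D. We call b₁b₂b₃ its *block*, b₂ the *centre* of the block, and ub₁, vb₃ its *inner edges*. The notation is symmetric under reversal. Since B determines C and the members of 𝒦 are disjoint, **the blocks are pairwise disjoint**.

A *unit* is a cycle D of F of length n ≥ 6, together with its attached pentagons and their inner edges. The units partition V(G). A unit is *small* if n = 7 and it has exactly one block.

The edges of M that are not inner are *outer*, and their ends are *ports*. The ports of a unit are the vertices a₁, a₂, a₃ of its pentagons, the centres of its blocks, and the vertices of D in no block.

Each outer edge will receive a *sign*, where + means colour 2 and − means colour −2 = 5. It remains to choose the signs so that the colouring extends to every unit.

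## 5. Colouring one unit

A cyclic word of signs is *good* if it has four consecutive terms s, s, −s, −s.

**Lemma 7 (from [5]).** *Suppose all edges of M at a cycle of F have signs. If the cycle is even, or its word of signs is good, then the colouring extends to the cycle.*

*Proof.* The colours 3, 4 form a triple with either sign. Alternate them on an even cycle. On an odd cycle, give the five edges before, between and after the vertices signed +, +, −, − the colours 3, 1, 0, 6, 4. Continue with 3, 4, …, 3, 4. ∎

For an attached pentagon, let Aᵢ be the sign at aᵢ. Lemma 7 gives two ways of colouring it.

- **Passive mode.** If A₂ ∈ {A₁, A₃}, give both inner edges the sign −A₂.
- **Split mode.** If A₁ ≠ A₃, give ub₁ the sign A₁ and vb₃ the sign A₃.

We also need three colourings that use other colours on the inner edges.

| | hypothesis | ua₁, a₁a₂, a₂a₃, a₃v, vu | ub₁, vb₃ |
|---|---|---|---|
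| I | A₁ = A₃ = + | 1,3,4,3,2 | 0, 1 |
| II | A₁ = A₂ = A₃ = + | 0,1,3,4,5 | 6, 6 |
| III | A₂ = A₃ = + | 4,3,1,0,6 | 5, 1 |

Number the vertices of D cyclically by ℤₙ. The *word* (cᵢ) of the unit is defined as follows. If i is a port, then cᵢ is its sign, and we say that position i *reads* this port. If i is an end of a block, then cᵢ = −A₂ for the corresponding pentagon, and position i reads the port a₂. Two positions read the same port only when they are the two ends of one block.

For n ≥ 7, let R(p) be the condition

R(p): *two consecutive terms of the list (cₚ₋₃, cₚ₋₂, cₚ₊₂, cₚ₊₃) equal −cₚ.*

For any cyclic word of signs we have:

(‡) *If R(p) holds and cₚ₋₁ ≠ cₚ₊₁, then the word is good.*

To see this, assume by symmetry that (cₚ₋₁, cₚ, cₚ₊₁) = (+, +, −). Then R(p) gives cₚ₊₂ = − or cₚ₋₃ = cₚ₋₂ = −, and either makes the word good.

**Lemma 8.** *Fix the word of a unit. Suppose that for some of its pentagons, called free, we may choose a common value A₁ = A₃, while all the others have A₁ ≠ A₃. Suppose also that n is even, or the word is good, or R(p) holds at some centre p. Then there is a choice of the common values, depending only on the word, for which the unit can be coloured.*

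*Proof.* Every pentagon can be made passive: for a free one choose A₁ = A₃ = A₂. With Lemma 7 this settles the first two cases.

So let n be odd, and let R(0) hold at the centre 0 of the block of a pentagon C. Make all other pentagons passive. If C is not free, use split mode and (‡).

Suppose C is free. By negation assume c₀ = +. We name the block so that b₁ is at position −1.

If c₋₂ = c₂ = −, choose A₁ = A₃ = + and use I. The edges of M at positions −2, …, 2 have colours 5, 0, 2, 1, 5. Colour the six edges of D meeting these positions with

4, 6, 1, 0, 6, 4.

Continue with 3, 4, …, 3.

Otherwise, up to reflection, c₂ = c₃ = − and c₋₂ = +. If A₂ = −, the word is already good at positions 0, …, 3. If A₂ = +, choose A₁ = A₃ = + and use II. The edges of M at positions −2, …, 3 have colours 2, 6, 2, 6, 5, 5. Colour the seven edges of D meeting these positions with

3, 1, 0, 1, 0, 6, 4.

Continue with 3, 4, …, 3, 4. ∎

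## 6. Choosing the signs

### 6.1 Elimination

Introduce one sign-valued variable for each outer edge. We remove the units one at a time. At every stage, each port of a remaining unit carries a *literal*, meaning a variable or its negative, and **each variable occurs at no more than two of these ports**. We write λ ≡ μ when two literals are identical.

While treating a unit U, we *retire* some of its ports. The other ports of U, and all ports of the other remaining units, are *live*. Two live ports of U are *linked* if they carry the same variable. A live port of U that is linked to no other is *unlinked*. A variable is *private* if it occurs in no other remaining unit. In particular, the variable of two linked ports is private.

Let λ and μ be, up to sign, the literals of two distinct live ports of U. Provided λ ≢ −μ, we may *impose* λ = μ. This means that if their variables differ, we substitute for one of them everywhere so that λ ≡ μ, and that in either case we retire the two ports. Each variable still occurs at no more than two live ports. Other variables are unaffected.

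We say that U is *eliminated* if, after some impositions, the following holds: for all values of the non-private variables, the private variables can be set so that U can be coloured. We then discard U. Any solution for the remaining units extends to U. So it suffices to eliminate all units in some order.

Below, "set" always refers to a choice of private variables. Private variables that are not mentioned are first given arbitrary values.

**Lemma 9.** *Let l′, l, g, r, r′ be, up to sign, the literals of five distinct live ports of U. By impositions and by setting private variables, we can ensure that two consecutive terms of (l′, l, r, r′) equal −g, unless*

*(g ≡ r and l′ ≡ −l) or (g ≡ l and r′ ≡ −r).*

*Proof.* First suppose g is linked to none of the other four. If l ≡ r′ and r ≡ l′, set all four equal to −g. Otherwise, by symmetry, l ≢ r′. Impose l = −r′, and then r = −g. The second imposition is possible because the first does not involve the variable of g. Now r = −g, and one of l, r′ also equals −g.

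Next suppose, by symmetry, that g is linked to r or r′. If l′ ≢ −l, impose l′ = l and set g = −l. So let l′ ≡ −l. If g is linked to r′, set l = r and g = −r. If g ≡ −r, set r = l. Only the stated exception remains. ∎

**Lemma 10.** *At any stage, a unit that is not small can be eliminated. A small unit can be eliminated if it has an unlinked port.*

*Proof.* **Preparation.** For each pentagon of the unit in turn, impose A₁ = −A₃ if possible. If this is impossible, then A₁ ≡ A₃. In that case call the pentagon *free* and retire a₁ and a₃ anyway.

The variable of A₁ in a free pentagon occurs at no live port, so it takes part in no later imposition. Its only other occurrences are at ports a₁, a₃ of pentagons of this unit with A₁ ≡ −A₃. The common values for the free pentagons can therefore be chosen last, and independently, as Lemma 8 requires.

The live ports of the unit are now exactly those read by its word. If n is even, Lemma 8 applies. So let n ≥ 7 be odd. It suffices to make the word good, or to obtain R(p) at a centre.

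**Case 1: there is no block.** Since n is odd, some port is unlinked. Number it 0.

If c₋₁ ≢ c₁, impose c₋₁ = −c₁. Port 0 stays unlinked, so Lemma 9 gives R(0). By (‡) the word is good.

Now let c₋₁ ≡ c₁, so that c₁ is private. Each of the following makes the word good.

- If c₃ ≢ −c₄, impose c₃ = c₄ and then c₀ = −c₂. Set c₁ = c₀ when c₂ = c₃, and set c₁ = c₂ otherwise.
- If c₃ ≡ −c₄ and c₂ ≢ c₅, impose c₂ = −c₅ and set c₃ = c₂.
- If c₃ ≡ −c₄ and c₂ ≡ c₅, set c₁ = c₀ and c₂ = c₃ = −c₀.

**Case 2: n = 7 and there are two blocks.** The word is (x, g, x, x′, g′, x′, s), and it reads five ports. Condition R holds at the first centre if x′ = −g and x′ ∈ {s, g′}. It holds at the second if x = −g′ and x ∈ {s, g}.

Suppose g ≢ x′. If s and g′ are linked to g and x′ in some order, set s = x and g′ = −x. Otherwise impose x′ = −g. After that, set s = x′ if s and g′ are linked, and impose s = −g′ if they are not. The case g′ ≢ x is symmetric.

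So suppose g ≡ x′ and g′ ≡ x. Set all four equal to −s. By negation assume s = +, so that both pentagons have A₂ = +. For a free pentagon choose A₁ = A₃ = +. Name each block so that b₁ is next to the position of s.

If one pentagon has A₃ = −, then it has A₁ = +. Use split mode for it and passive mode for the other. The position of s and the split block then show +, +, −, −, and Lemma 7 applies.

Otherwise use III for both pentagons. Starting at the position of s, the edges of M at D have colours 2, 5, 5, 1, 1, 5, 5. Starting with the edge after that position, colour D with 3, 4, 3, 2, 0, 6, 4.

**Case 3: the unit is small, or n ≥ 9 and there is a block.** For every centre p, the positions p, p±2, p±3 read five distinct ports. By Lemma 9 we may assume that each centre p has a direction ε ∈ {1, −1} with

c(p) ≡ c(p+2ε) and c(p−2ε) ≡ −c(p−3ε), (S)

where c(i) stands for cᵢ. In particular, no centre is linked to the port a₂ of its own pentagon.

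Number D so that 0 is a centre with ε = 1. Then

(c₋₃, c₋₂, c₋₁, c₀, c₁, c₂) ≡ (−y, y, x, z, x, z).

Here x, y, z have distinct variables, and y and z are private.

The literal c₋₄ does not have the variable of y. Otherwise −4 and −2 would be the ends of a block whose centre is linked to its own a₂. So if c₋₄ ≢ x, we impose c₋₄ = −x and set y = x, which makes the word good at positions −4, …, −1. We may therefore assume that c₋₄ ≡ x, so x is private too.

*Subcase 3a: the unit is small.* Its six live ports are now linked in pairs. By hypothesis, its eight ports were not all linked before the preparation. So a₁ and a₃ were not linked to each other, and the preparation merged their variables, giving A₁ ≡ −A₃.

The merged variable occurs at none of the six live ports. Indeed, otherwise it would occur at two of them, and all eight ports would have been linked originally.

With b₁ at position −1, set y = A₁ and z = A₃, and use split mode. Positions −2, …, 1 show A₁, A₁, −A₁, −A₁, and Lemma 7 applies.

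*Subcase 3b: n ≥ 9.* Position 3 is not a centre. Indeed, (S) at p = 3 with ε = 1 would give x ≡ −z. With ε = −1 it would link port 3 to the port read at 1, which is already linked to the different port read at −4. Hence the variable of z appears in the word only at positions 0 and 2.

The variable of x appears only at positions ±1 and −4, and also at −6 if −5 is a centre. Since n is odd, one of these positions can be 3 or 4 only if n = 9 and 4 is a centre. But then (S) would link port 4 to the port read at 2 or at −3. These are already linked to the ports read at 0 and −2.

So c₃ and c₄ involve neither the variable of x nor that of z. If c₃ ≢ −c₄, impose c₃ = c₄ and set x = z = −c₃. The word is then good at positions 1, …, 4.

If c₃ ≡ −c₄, then c₅ does not have their variable. Otherwise 4 would be a centre linked to its own a₂. Nor does c₅ have the variable of z. Set z = c₃ = −c₅. The word is then good at positions 2, …, 5. ∎

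### 6.2 Proof of Proposition 6

Let Γ be the graph whose vertices are the units, two being adjacent when an outer edge joins them. It is connected.

Choose a root and a spanning tree of Γ, and eliminate the units so that children precede their parents. When a non-root unit is treated, the variable of an edge to its parent has not yet been involved in any imposition. So the unit has an unlinked port, and Lemma 10 applies. Only the root needs attention.

If some unit is not small, take it as the root. If G has a dangling edge, take its unit as the root, since the port of that edge stays unlinked. In both cases Lemma 10 eliminates the root.

Finally, suppose that all units are small and that there is no dangling edge. Choose a unit E that is not a cut vertex of Γ, and number its 7-cycle so that the centre is 0. The 7-cycle and the pentagon of E have no chords, since G has girth at least 5. By (†), none of the positions 0, ±2 is adjacent to any aᵢ. So the outer edges at 0 and ±2 lead to other units. By reflection, we may assume that a₂ is not adjacent to position −3.

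Treat E first, by imposing in turn

A₁ = −A₃, c₀ = −c₂, c₋₂ = −c₃.

These impositions are possible, because a₁ and a₃ are not linked, and the ports 0 and −2 are unlinked when they are used. They give R(0), so E is eliminated by Lemma 8.

Some variable now occurs exactly once in the remaining units. If the outer edge at a₂ leaves E, its variable has this property. Otherwise that edge ends at position 3. Its variable has then been merged with that of position −2, and the merged variable has this property.

Take the unit containing this single occurrence as the root of the connected graph Γ − E, and proceed as above. The variable is untouched until the root is treated. So the root has an unlinked port and can be eliminated.

All units are thus eliminated, and G is colourable. This proves Proposition 6, and with it Theorem 1. ∎
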